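\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs}
\usepackage[table]{xcolor}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\definecolor{defblue}{rgb}{0.1,0.1,0.7}
\newcommand{\defi}[1]{\textcolor{defblue}{\emph{#1}}}
\newcommand{\yes}{\cellcolor{green!25}}
\newcommand{\no}{\cellcolor{red!18}}

\title{Hamilton paths and cycles through symmetric chain decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric chain in the hypercube~$Q_n$ is a path that climbs from a set of size~$k$ to a set of size~$n-k$, adding one element per step.
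A symmetric chain decomposition (SCD) partitions the vertices of~$Q_n$ into such paths.
Gregor, Mi\v{c}ka and M\"utze conjectured that every SCD extends to a Hamilton cycle.
We prove that this holds for $n=2,3$ and fails for every $n\geq 4$.

We also show that the conjecture is not even approximately true, in either of two natural senses.
Firstly, there are SCDs for which any path or cycle composed of entire chains visits only an $O(1/\sqrt{n})$-fraction of all vertices.
Secondly, there are SCDs for which any Hamilton path, Hamilton cycle or cycle factor omits a constant fraction of the chain edges, namely at least $1/\pi-o(1)$ for even~$n$ and $1/(2\pi)-o(1)$ for odd~$n$.
This is optimal up to the value of the constant, which for cycle factors cannot exceed~$1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Partitions of the Boolean lattice into chains are a basic tool of extremal set theory.
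They give short proofs of Sperner's theorem and of the Littlewood--Offord bound, and they underlie the construction of rotationally symmetric Venn diagrams.
This paper is about their interplay with Hamilton cycles.

The \defi{hypercube}~$Q_n$ has the subsets of $\{1,\ldots,n\}$ as vertices, and two sets are adjacent if they differ in one element.
Its \defi{$k$th level} consists of the sets of size~$k$.
A \defi{symmetric chain} is a path $(v_k,v_{k+1},\ldots,v_{n-k})$ in which each~$v_i$ lies in level~$i$, and a \defi{symmetric chain decomposition}, or \defi{SCD}, is a partition of the vertices into symmetric chains.
De Bruijn, van Ebbenhorst Tengbergen and Kruyswijk~\cite{BEK51} showed that SCDs exist for all~$n$, and Greene and Kleitman~\cite{GK76} described one explicitly by matching parentheses.

An SCD \defi{extends} to a Hamilton cycle if some Hamilton cycle of~$Q_n$ contains all of its chains as subpaths.
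We use the same term for Hamilton paths and for \defi{cycle factors}, i.e., spanning 2-regular subgraphs.
Streib and Trotter~\cite{ST14} constructed, for every $n\geq 2$, an SCD that extends to a Hamilton cycle.
Gregor, Mi\v{c}ka and M\"utze~\cite{GMM23} proved that the Greene--Kleitman decomposition has this property as well, and they proposed the following.

\begin{conjecture}[\cite{GMM23}]
\label{conj:scd}
For $n\geq 2$, every SCD of~$Q_n$ extends to a Hamilton cycle.
\end{conjecture}

The conjecture was recently recalled by Dzoba~\cite{Dzo26}, who proposed an analogue for the chains of necklaces introduced by Griggs, Killian and Savage~\cite{GKS04} and verified it for the primes $7\leq n\leq 23$.
To our knowledge, no SCD that fails to extend has been described before.

\subsection{Our results}

We settle Conjecture~\ref{conj:scd} in every dimension, and we quantify by how much it fails.
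An overview is given in Table~\ref{tab:results}.

\begin{table}[t]
\renewcommand{\arraystretch}{1.15}
\caption{Summary of the results. Green entries hold for all SCDs of~$Q_n$, and red entries hold for a suitable SCD.
A chain is isolated if neither of its ends is adjacent to an end of another chain.}
\label{tab:results}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Dimension & Result & Reference \\
\midrule
\multicolumn{3}{@{}l}{\bfseries\itshape Keeping all chains} \\
$n=2,3$ & \yes extends to a Hamilton cycle & Th.~\ref{thm:small} \\
$n=4,5$ & \no no Hamilton cycle & Th.~\ref{thm:small} \\
$n\geq 6$ & \no no Hamilton path and no cycle factor & Th.~\ref{thm:one} \\
\midrule
\multicolumn{3}{@{}l}{\bfseries\itshape Keeping many chains} \\
$n\to\infty$ & \no all but an $O(1/\sqrt{n})$-fraction of the chains are isolated & Th.~\ref{thm:isolated} \\
$n\geq 3$ & \yes at least $\binom{n}{\lfloor n/3\rfloor}/n$ chains are not isolated & Th.~\ref{thm:links} \\
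\midrule
\multicolumn{3}{@{}l}{\bfseries\itshape Keeping many edges} \\
$n\to\infty$, even & \no every cycle factor omits at least $(1/\pi-o(1))2^n$ edges & Th.~\ref{thm:edges} \\
$n\to\infty$, odd & \no every cycle factor omits at least $(1/(2\pi)-o(1))2^n$ edges & Th.~\ref{thm:edges} \\
$n\geq 2$ & \yes some cycle factor omits fewer than $2^{n-1}$ edges & Th.~\ref{thm:half} \cite{Fin19} \\
\bottomrule
\end{tabular}
\end{table}

The conjecture is true for $n=2,3$ and false for $n=4,5$ (Theorem~\ref{thm:small}).
For every $n\geq 6$ there is an SCD that extends neither to a Hamilton path nor to a cycle factor (Theorem~\ref{thm:one}).

These counterexamples are local, so one may hope to rescue the conjecture by giving up a few chains or a few edges.
Neither is possible.
We construct SCDs in which almost no chain can be attached to any other chain, so that every path or cycle composed of entire chains visits only $O(2^n/\sqrt{n})$ vertices (Theorem~\ref{thm:isolated}).
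Our main result is that there are SCDs at linear distance from all Hamilton paths and cycle factors (Theorem~\ref{thm:edges}).
For even~$n$, each of these omits at least a $(1/\pi-o(1))$-fraction of the chain edges, i.e., more than $31\%$ when $n$ is large.
An SCD consists of only $\Theta(2^n/\sqrt{n})$ paths, so the average chain has to be cut $\Omega(\sqrt{n})$ times.
Theorems~\ref{thm:links} and~\ref{thm:half} limit how far the two constructions can be improved.
We do not determine the optimal decay rate in Theorem~\ref{thm:isolated}, nor the optimal constants in Theorem~\ref{thm:edges}.

Our use of forced edges and the statement of Theorem~\ref{thm:isolated} parallel the work of Brenner, Dallant, Kleist, Lauff, M\"utze and Sch\"urenberg~\cite[Sec.~5.2]{BDKLMS26} on the flip graph of non-crossing almost-perfect matchings.
They observe that forced edges use up the degree of their end vertices, which makes other edges unusable and closes short cycles.
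By independent local choices they produce exponentially many such obstacles, and hence exponentially many vertices missed by any path.
In their setting the forced edges come from vertices of degree~2, and in ours they are the edges of the chains.
Our independent choices are made in exponentially many disjoint grids, in each of which the ends of the chains can be moved with much freedom (Lemma~\ref{lem:grid}).
For Theorem~\ref{thm:edges} we add a weighted count of the degree that the chains leave unused (Lemma~\ref{lem:weight}).

\subsection{Related work}

Hamilton cycles in the hypercube are known as cyclic \defi{Gray codes}; see the survey~\cite{Mut23}.
Conjecture~\ref{conj:scd} was motivated by the question of Ruskey and Savage~\cite{RS93} whether every matching of~$Q_n$ extends to a Hamilton cycle.
Fink proved this for perfect matchings~\cite{Fin07}, and he showed that every matching extends to a cycle factor~\cite{Fin19}.
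Fink and M\"utze~\cite{FM24} extended every matching to a cycle through at least two thirds of the vertices.
An SCD is a union of two matchings, and our results show that none of these three statements carries over from matchings to SCDs.

Dvo\v{r}\'ak~\cite{Dvo05} proved that any collection of disjoint paths with at most $2n-3$ edges in total extends to a Hamilton cycle.
L\"u and Wu~\cite{LW26} recently showed that deciding whether a spanning collection of disjoint paths in a hypercube extends to a Hamilton cycle is NP-complete.

Splitting a product of two SCDs into grids goes back to~\cite{BEK51}.
Our description of the decompositions of a grid is elementary and may well be folklore.
Counting arguments based on the bipartition are a standard obstruction to Hamiltonicity; see~\cite{HHN02} for flip graphs, and the \defi{half-layers} in~\cite{GNS18,FM24} for hypercubes.
Lemma~\ref{lem:weight} is a weighted argument of this kind, and it can be viewed as the easy direction of Kantorovich duality.

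\subsection{Outline of this paper}

Section~\ref{sec:prelim} introduces the family of SCDs from which our constructions are drawn.
Sections~\ref{sec:all}, \ref{sec:chains} and~\ref{sec:edges} treat the three parts of Table~\ref{tab:results} in turn, and they can be read independently of each other.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]\coloneqq\{1,\ldots,n\}$ and $w_n\coloneqq\binom{n}{\lfloor n/2\rfloor}=(1+o(1))2^n\sqrt{2/(\pi n)}$.
The smallest and largest set of a symmetric chain are its \defi{bottom} and \defi{top}, respectively.
Both are called \defi{ends}, and all other vertices of the chain are \defi{inner}.
Bottoms have size at most~$n/2$, tops have size at least~$n/2$, and the two coincide if the chain is a single vertex.
Every chain is an induced path of~$Q_n$.
For $k\leq n/2$, exactly $\binom{n}{k}$ chains of an SCD have a bottom of size at most~$k$, as these are the chains that meet level~$k$.
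In particular, an SCD has $w_n$ chains and $2^n-w_n$ edges.

\subsection{Links}

Let $\cS$ be an SCD.
A \defi{link} is an edge of~$Q_n$ between ends of two distinct chains of~$\cS$, and a chain is \defi{isolated} if it is not incident with any link.
A subgraph~$H$ of~$Q_n$ \defi{respects}~$\cS$ if every chain is either contained in~$H$ or vertex-disjoint from~$H$.

\begin{lemma}
\label{lem:forced}
Let $H$ be a subgraph of~$Q_n$ with maximum degree at most~2 that respects~$\cS$.
Then every edge of~$H$ is an edge of a chain or a link.
In particular, an isolated chain contained in~$H$ is a connected component of~$H$.
\end{lemma}

\begin{proof}
Consider an edge~$uv$ of~$H$ that belongs to no chain.
As chains are induced paths, $u$ and~$v$ lie on distinct chains, and both chains are contained in~$H$.
If $u$ or~$v$ were an inner vertex, it would have degree at least~3 in~$H$.
\end{proof}

\subsection{Decompositions of a grid}

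The \defi{$p\times q$ grid} has the points~$(x,y)$ with integers $0\leq x<p$ and $0\leq y<q$.
A path in it is \defi{monotone} if each step increases one of the two coordinates by~1.
The next lemma is illustrated in Figure~\ref{fig:grid}.

\begin{lemma}
\label{lem:grid}
Let $p,q\geq 1$ and $r\coloneqq\min\{p,q\}$, and for $i=0,\ldots,r-1$ let $j_i\in\{0,\ldots,i\}$ be arbitrary.
Then the $p\times q$ grid can be partitioned into monotone paths $X_0,\ldots,X_{r-1}$ such that $X_i$ starts at $(j_i,\,i-j_i)$ and ends at $(p-1-i+j_i,\,q-1-j_i)$.
\end{lemma}

\begin{figure}[h]
\[
\begin{array}{c|cccc}
y=4 & 3 & 1 & 1 & 0 \\
y=3 & 3 & 1 & 0 & 0 \\
y=2 & 1 & 1 & 0 & 2 \\
y=1 & 1 & 0 & 0 & 2 \\
y=0 & 0 & 0 & 2 & 2 \\ \hline
x= & 0 & 1 & 2 & 3
\end{array}
\qquad\qquad
\begin{aligned}
\lambda_0&=(0)\\ \lambda_1&=(1,0)\\ \lambda_2&=(1,0,2)\\ \lambda_3&=(3,1,0,2)
\end{aligned}
\]
\caption{Lemma~\ref{lem:grid} for $p=4$, $q=5$ and $(j_0,j_1,j_2,j_3)=(0,0,2,0)$.
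The points labeled~$i$ form the path~$X_i$.}
\label{fig:grid}
\end{figure}

\begin{proof}
The statement is invariant under exchanging the two coordinates and replacing each~$j_i$ by~$i-j_i$, so we may assume that $r=p\leq q$.
Let $\lambda_0\coloneqq(0)$, and for $i=1,\ldots,p-1$ let $\lambda_i$ be the list obtained from~$\lambda_{i-1}$ by inserting the entry~$i$ so that exactly $j_i$ entries precede it.

For $d=0,\ldots,p+q-2$, the diagonal $x+y=d$ has $m_d\coloneqq\min\{d+1,\,p,\,p+q-1-d\}$ points.
Their $x$-coordinates are consecutive integers starting at $\max\{0,d-q+1\}$.
We label these points with the entries of~$\lambda_{m_d-1}$, in order of increasing~$x$, and we let $X_i$ be the set of all points with label~$i$.
Then $X_i$ has one point on each diagonal with $i\leq d\leq p+q-2-i$, and no other points.

Consider a label that occurs on both diagonals~$d$ and~$d+1$.
\begin{itemize}[leftmargin=5mm,topsep=1mm]
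\item If $d\leq p-2$, then both diagonals start at $x=0$, and one entry is inserted into the list. The position of our label in the list increases by~0 or~1.
\item If $p-1\leq d\leq q-2$, then both diagonals start at $x=0$, and the list does not change.
\item If $d\geq q-1$, then the smallest $x$-coordinate increases by~1, and one entry is deleted from the list. The position of our label decreases by~0 or~1.
\end{itemize}
In each case the $x$-coordinate of the label increases by~0 or~1, so $X_i$ is a monotone path.
The diagonals $d=i$ and $d=p+q-2-i$ both carry the list~$\lambda_i$, and they start at $x=0$ and $x=p-1-i$, respectively.
This gives the claimed first and last point of~$X_i$.
\end{proof}

\subsection{Product decompositions}
\label{sec:product}

Let $n\geq 2$, $a\coloneqq\lfloor n/2\rfloor$ and $b\coloneqq\lceil n/2\rceil$.
We identify the vertices of~$Q_n$ with pairs~$(S,T)$, where $S\subseteq[a]$ and $T\subseteq[b]$.
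Note that adjacent vertices agree in one of the two components.
Fix SCDs~$\cA$ of~$Q_a$ and~$\cB$ of~$Q_b$, which may be arbitrary unless stated otherwise.

Any two chains $A=(A_0,\ldots,A_{p-1})\in\cA$ and $B=(B_0,\ldots,B_{q-1})\in\cB$, listed from bottom to top, span a $p\times q$ grid~$A\times B$, in which the point~$(x,y)$ is the vertex~$(A_x,B_y)$.
These $w_aw_b$ grids partition the vertices of~$Q_n$.
We put $r(A,B)\coloneqq\min\{p,q\}$.
For each grid and each \defi{index} $i\in\{0,\ldots,r(A,B)-1\}$ we choose an \defi{offset} $j\in\{0,\ldots,i\}$.
Lemma~\ref{lem:grid} then yields a path with $p+q-1-2i$ vertices and with
\begin{equation}
\label{eq:ends}
\text{bottom } (A_j,\,B_{i-j}) \qquad\text{and}\qquad \text{top } (A_{p-1-(i-j)},\,B_{q-1-j}).
\end{equation}
We have $|A_0|=(a+1-p)/2$ and $|B_0|=(b+1-q)/2$, so these two vertices lie in the levels~$k$ and~$n-k$, where
\begin{equation}
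\label{eq:level}
k=(n+2-p-q)/2+i.
\end{equation}
Hence every choice of offsets gives an SCD of~$Q_n$, which we call a \defi{product decomposition}.
Two facts will be important: the offsets can be chosen independently for all chains, and the level~$k$ does not depend on the offset.
Counting the chains shows that
\begin{equation}
\label{eq:sumr}
\sum_{A\in\cA,\,B\in\cB} r(A,B)=w_n.
\end{equation}

\section{Keeping all chains}
\label{sec:all}

\subsection{Small dimensions}

In this section we abbreviate a set such as $\{1,3,4\}$ by~$134$.

\begin{theorem}
\label{thm:small}
For $n\in\{2,3\}$, every SCD of~$Q_n$ extends to a Hamilton cycle.
For $n\in\{4,5\}$, there is an SCD of~$Q_n$ that does not extend to a Hamilton cycle.
\end{theorem}

\begin{proof}
The graph~$Q_2$ is a cycle, so the case $n=2$ is trivial.
For $n=3$, after permuting the elements, the longest chain is $(\emptyset,1,12,123)$.
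The other two chains must then be $(2,23)$ and~$(3,13)$, and $(\emptyset,1,12,123,13,3,23,2)$ is a Hamilton cycle that contains all three.

For $n=4$, consider the SCD
\[
(\emptyset,1,12,123,1234),\quad (2,23,234),\quad (3,34,134),\quad (4,14,124),\quad (13),\quad (24).
\]
The neighbors~$1$ and~$123$ of the vertex~$13$ are inner vertices.
By Lemma~\ref{lem:forced}, a Hamilton cycle that extends this SCD must therefore join~$13$ to its other two neighbors~$3$ and~$134$.
It would thus contain the 4-cycle $(13,3,34,134)$, which is impossible.

For $n=5$, consider the SCD
\begin{gather*}
(\emptyset,1,12,123,1234,12345),\\
(2,23,234,2345),\quad (3,34,345,1345),\quad (4,14,124,1245),\quad (5,15,135,1235),\\
(13,134),\quad (24,245),\quad (25,125),\quad (35,235),\quad (45,145).
\end{gather*}
The vertices $1$, $123$ and~$135$ are inner, so the only link at~$13$ leads to~$3$.
The vertices $14$, $34$ and~$1234$ are inner, so the only link at~$134$ leads to~$1345$.
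A Hamilton cycle that extends this SCD would thus contain the 6-cycle $(13,3,34,345,1345,134)$, which is again impossible.
\end{proof}

\subsection{An isolated chain}

From dimension~6 onwards, we can remove all links from one of the chains.
Together with Theorem~\ref{thm:small}, this decides Conjecture~\ref{conj:scd} for every~$n$.

\begin{theorem}
\label{thm:one}
For every $n\geq 6$, there is an SCD of~$Q_n$ with an isolated chain.
In particular, it extends neither to a Hamilton path nor to a cycle factor.
\end{theorem}

\begin{proof}
We construct a product decomposition; note that $b\geq a\geq 3$.
If $n=7$, we take for~$\cB$ the SCD
\begin{equation}
\label{eq:B4}
(\emptyset,1,12,123,1234),\quad (2,23,234),\quad (3,13,134),\quad (4,14,124),\quad (24),\quad (34).
\end{equation}
Let $A$ and~$B$ be the longest chains of~$\cA$ and~$\cB$, which have $a+1$ and $b+1$ vertices, and let $Z$ be the chain of index~$a$ in the grid~$A\times B$.
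We give~$Z$ the offset~0, and we give every other chain, in every grid, the offset equal to its index.

By~\eqref{eq:ends}, the vertices of~$Z$ are $(\emptyset,B_a)$ and~$(\emptyset,B_b)$, which coincide if $n$ is even.
For every other chain, \eqref{eq:ends} shows that the first component of its top is a top in~$\cA$, and that the second component of its bottom is a bottom in~$\cB$.

Let $(S,T)$ be a neighbor of a vertex of~$Z$.
Then $|S|\leq 1<a/2$, so $(S,T)$ is not the top of another chain.
Moreover, we have $|T|\geq a-1$.
If $n\neq 7$, then $a-1>b/2$, so $(S,T)$ is not the bottom of another chain either.
If $n=7$, then either $|T|\geq 3$ or $T\in\{12,13,23\}$, and no such set is a bottom in~\eqref{eq:B4}.
Hence $Z$ is isolated.
The last statement follows from Lemma~\ref{lem:forced}, as $Z$ is neither spanning nor a cycle.
\end{proof}

\section{Keeping many chains}
\label{sec:chains}

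We now use the offsets in all grids at once to isolate almost all of the $w_n=\Theta(2^n/\sqrt{n})$ chains.

\begin{theorem}
\label{thm:isolated}
For every $n\geq 2$, there is an SCD~$\cS$ of~$Q_n$ in which at most $33w_aw_b=O(2^n/n)$ chains are not isolated.
Every path or cycle in~$Q_n$ that respects~$\cS$ has $O(2^n/\sqrt{n})$ vertices.
\end{theorem}

The idea is to move most bottoms into one independent set of~$Q_n$ and most tops into another, and to keep the remaining ends in the corners of their grids.

\begin{proof}
Define $h(S,T)\coloneqq|S|-|T|$.
The values of~$h$ on adjacent vertices differ by exactly~1.
We choose the offset~$j$ of a chain with index~$i$ as follows.
\begin{itemize}[leftmargin=5mm,topsep=1mm]
\item If $i\leq 15$, then $j\coloneqq 0$.
\item If $i\geq 16$, then we take $j\in\{1,\ldots,15\}$ such that $h$ is divisible by~3 at the bottom of the chain and divisible by~5 at its top.
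\end{itemize}
The second choice is possible by the Chinese remainder theorem.
Indeed, by~\eqref{eq:ends}, the value of~$h$ at each of the two ends is~$2j$ plus an integer that does not depend on~$j$.
Let $\cS$ be the resulting product decomposition.

We claim that every chain~$X$ with index $i\geq 31$ and at least four vertices is isolated.
Let $A\times B$ be its grid and $j$ its offset, so that $j\geq 1$ and $i-j\geq 16$.

Consider first the bottom $u=(A_j,B_{i-j})$ of~$X$.
It lies in a level $k\leq(n-3)/2$, so all of its neighbors lie below level~$n/2$, and none of them is a top.
Suppose that $u$ is adjacent to the bottom~$u'$ of a chain with index~$i'$ in a grid $A'\times B'$.
If $i'\geq 16$, then $h(u)$ and~$h(u')$ are both divisible by~3, a contradiction.
If $i'\leq 15$, then $u'=(A'_0,B'_{i'})$.
We have $A_j\neq A'_0$, as $A_j$ is not the bottom of its chain in~$\cA$.
We also have $B_{i-j}\neq B'_{i'}$, as $B_{i-j}$ is not among the 16 lowest vertices of its chain in~$\cB$.
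Thus $u$ and~$u'$ differ in both components, so they are not adjacent.

Now consider the top~$v$ of~$X$.
All of its neighbors lie above level~$n/2$, so none of them is a bottom.
It is not adjacent to the top of a chain with index at least~16, as $h$ is divisible by~5 at both vertices.
For the top of a chain with index at most~15, by~\eqref{eq:ends}, the first component is among the 16 highest vertices of its chain in~$\cA$, and the second component is a top in~$\cB$.
As $i-j\geq 16$ and $j\geq 1$, neither statement holds for~$v$, so again the two vertices differ in both components.
This proves the claim.

Each grid has at most 31 chains with index at most~30.
It has at most two chains with fewer than four vertices, since the numbers $p+q-1-2i$ are distinct and of equal parity.
Hence each grid contains at most 33 chains that are not isolated.
Any chain in~$A\times B$ has fewer than $|A|+|B|$ vertices, so altogether these chains cover at most
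\[
33\sum_{A\in\cA,\,B\in\cB}\big(|A|+|B|\big)=33\,(2^aw_b+2^bw_a)=O(2^n/\sqrt{n})
\]
vertices.
By Lemma~\ref{lem:forced}, a path or cycle that respects~$\cS$ either avoids all isolated chains, or it is a single chain and has at most $n+1$ vertices.
\end{proof}

Far from the middle, most vertices are ends of chains, and there links cannot be avoided.

\begin{theorem}
\label{thm:links}
For $n\geq 3$, every SCD of~$Q_n$ has at least $\binom{n}{\lfloor n/3\rfloor}/n$ chains that are not isolated.
\end{theorem}

\begin{proof}
Let $k\coloneqq\lfloor n/3\rfloor$.
In a level $\ell\leq k$, the fraction of vertices that are not bottoms is $\ell/(n-\ell+1)\leq k/(2k+1)$.
In the bipartite graph between the levels~$k-1$ and~$k$, all vertices on the same side have the same degree.
Hence at least a $1/(2k+1)$-fraction of its $k\binom{n}{k}$ edges join two bottoms, and these edges are links.
Each vertex in level~$k$ is incident with at most~$k$ of them, so at least $\binom{n}{k}/(2k+1)\geq\binom{n}{k}/n$ bottoms in level~$k$ are incident with a link.
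\end{proof}

\section{Keeping many edges}
\label{sec:edges}

In this section we allow chains to be cut.
We say that a subgraph of~$Q_n$ \defi{omits} an edge of an SCD if it does not contain this edge.

\begin{theorem}
\label{thm:edges}
Let $c_n\coloneqq 1/\pi$ if $n$ is even and $c_n\coloneqq 1/(2\pi)$ if $n$ is odd.
For every $n\geq 2$, there is an SCD~$\cS$ of~$Q_n$ such that every cycle factor and every Hamilton path of~$Q_n$ omits at least $(c_n-o(1))2^n$ edges of~$\cS$, as $n\to\infty$.
\end{theorem}

The chains leave some degree unused at their ends.
We will place the ends in even levels and the ends in odd levels far apart from each other, so that repairing the degrees requires long alternating paths.
Lemma~\ref{lem:weight} makes this precise, and Lemma~\ref{lem:R} provides the estimate from which the constants arise.

\subsection{A weighted degree count}

A real function~$f$ on the vertices of~$Q_n$ is \defi{1-Lipschitz} if $|f(u)-f(v)|\leq 1$ for all edges~$uv$.
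For a symmetric chain~$X$ with bottom~$u$ and top~$v$, and for an SCD~$\cS$, we define
\[
\varphi_f(X)\coloneqq(-1)^{|u|}f(u)+(-1)^{|v|}f(v)
\qquad\text{and}\qquad
\Phi_f(\cS)\coloneqq\sum_{X\in\cS}\varphi_f(X).
\]
Here $|u|$ denotes the level of~$u$.
If $X$ is a single vertex, then this vertex contributes twice.

\begin{lemma}
\label{lem:weight}
Let $\cS$ be an SCD of~$Q_n$, and let $f$ be 1-Lipschitz.
Then every cycle factor omits at least $(\Phi_f(\cS)-w_n)/2$ edges of~$\cS$, and every Hamilton path omits at least $(\Phi_f(\cS)-w_n-n)/2$ edges of~$\cS$.
\end{lemma}

\begin{proof}
Every edge~$e$ of~$Q_n$ has an end vertex~$u$ in an even level and an end vertex~$v$ in an odd level.
We give it the weight $\omega(e)\coloneqq f(u)-f(v)\in[-1,1]$.
The total weight of a set of edges~$F$ is then
\begin{equation}
\label{eq:omega}
\omega(F)=\sum_{v}(-1)^{|v|}f(v)\deg_F(v).
\end{equation}
Let $E$ be the edge set of~$\cS$, let $H$ be the edge set of a cycle factor, and put $\mu\coloneqq|E\setminus H|$.
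The difference $\deg_H(v)-\deg_E(v)$ equals~0 if $v$ is inner, 2 if $v$ is a chain by itself, and 1 otherwise.
So \eqref{eq:omega} gives $\omega(H)-\omega(E)=\Phi_f(\cS)$.
From $|H|=2^n$ and $|E|=2^n-w_n$ we get $|H\setminus E|=\mu+w_n$.
The weights of common edges cancel, and therefore
\[
\Phi_f(\cS)=\omega(H\setminus E)-\omega(E\setminus H)\leq 2\mu+w_n.
\]

If $H$ is a Hamilton path instead, then its end vertices~$u$ and~$v$ lie in levels of opposite parity.
Consequently, $\omega(H)-\omega(E)$ differs from~$\Phi_f(\cS)$ by $|f(u)-f(v)|\leq n$.
Moreover, $|H\setminus E|=\mu+w_n-1$, and the second bound follows in the same way.
\end{proof}

\subsection{The sizes of the grids}

With the notation of Section~\ref{sec:product}, we define
\[
R_n\coloneqq\sum_{A\in\cA,\,B\in\cB}r(A,B)^2.
\]

\begin{lemma}
\label{lem:R}
We have $R_n\geq(2/\pi-o(1))2^n$.
\end{lemma}

\begin{proof}
A chain in~$Q_m$ has at least $\ell$ vertices if and only if its bottom has size at most $(m+1-\ell)/2$.
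For $1\leq\ell\leq m+1$, any SCD of~$Q_m$ therefore has $N_m(\ell)\coloneqq\binom{m}{\lfloor(m+1-\ell)/2\rfloor}$ such chains.
Using $r^2=\sum_{\ell=1}^r(2\ell-1)$, we obtain
\[
R_n=\sum_{\ell=1}^{a+1}(2\ell-1)N_a(\ell)N_b(\ell).
\]
Fix $K>0$.
By the de Moivre--Laplace theorem, for $m\in\{a,b\}$ and uniformly in $\ell\leq K\sqrt{n}$ we have
$N_m(\ell)=(1+o(1))\,2^m\sqrt{2/(\pi m)}\,e^{-\ell^2/(2m)}$.
As $a$ and~$b$ are within $1/2$ of~$n/2$, it follows that
\[
R_n\geq(1+o(1))\,2^n\,\frac{4}{\pi n}\sum_{1\leq\ell\leq K\sqrt{n}}(2\ell-1)e^{-2\ell^2/n}
=(1+o(1))\,2^n\,\frac{4}{\pi}\int_0^K 2z\,e^{-2z^2}\,dz.
\]
The integral equals $(1-e^{-2K^2})/2$, and $K$ can be taken arbitrarily large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edges}}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $\cS$ be the product decomposition in which a chain with index~$i$ and with its bottom in level~$k$ has the offset
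\begin{equation}
\label{eq:stair}
j\coloneqq\begin{cases} i & \text{if $k$ is even},\\ 0 & \text{if $k$ is odd}.\end{cases}
\end{equation}
This is well-defined, because $k$ is given by~\eqref{eq:level} and does not depend on~$j$.
Within each grid the two cases alternate, as in Figure~\ref{fig:grid}.

To a vertex~$(S,T)$ we assign the centered sizes $s\coloneqq|S|-a/2$ and $t\coloneqq|T|-b/2$.
Along any edge of~$Q_n$, one of these two numbers changes by~1 and the other one stays the same.
Consider a $p\times q$ grid~$A\times B$, and put $\alpha\coloneqq(p-1)/2$, $\beta\coloneqq(q-1)/2$ and $r\coloneqq r(A,B)$.
The vertex~$(A_x,B_y)$ satisfies $(s,t)=(x-\alpha,\,y-\beta)$.
Let $X_i$ be the chain with index~$i$ in this grid, with bottom~$u$ in level~$k$ and top~$v$ in level~$n-k$.
By~\eqref{eq:ends}, we have
\begin{equation}
\label{eq:st}
(s,t)=(j-\alpha,\;i-j-\beta)\ \text{ at } u,\qquad
(s,t)=(\alpha-i+j,\;\beta-j)\ \text{ at } v.
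\end{equation}

\medskip
\noindent\textbf{Case (a): $n$ is even.}
We use the 1-Lipschitz function $f\coloneqq s-t$.
The levels of~$u$ and~$v$ have the same parity, so \eqref{eq:st} and~\eqref{eq:stair} give
\[
\varphi_f(X_i)=(-1)^k\big(f(u)+f(v)\big)=(-1)^k(4j-2i)=2i.
\]
The grid thus contributes $\sum_{i=0}^{r-1}2i=r^2-r$, and by~\eqref{eq:sumr} we have $\Phi_f(\cS)=R_n-w_n$.

\medskip
\noindent\textbf{Case (b): $n$ is odd.}
We use the 1-Lipschitz function $f\coloneqq|t|-|s|$.
The levels of~$u$ and~$v$ have opposite parity, so $\varphi_f(X_i)=(-1)^k(f(u)-f(v))$.
If $k$ is even, then $j=i$, and \eqref{eq:st} gives $f(u)=\beta-|i-\alpha|$ and $f(v)=|i-\beta|-\alpha$.
If $k$ is odd, then $j=0$, and these two values are interchanged.
In both cases,
\begin{align*}
\varphi_f(X_i)&=\big(\alpha-|i-\alpha|\big)+\big(\beta-|i-\beta|\big)\\
&=\min\{i,\,p-1-i\}+\min\{i,\,q-1-i\}\;\geq\;2\min\{i,\,r-1-i\}.
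\end{align*}
Summing over $i=0,\ldots,r-1$, the grid contributes at least $2\lfloor(r-1)^2/4\rfloor\geq r^2/2-r$.
By~\eqref{eq:sumr} we have $\Phi_f(\cS)\geq R_n/2-w_n$.

\medskip
By Lemma~\ref{lem:weight}, every cycle factor omits at least $R_n/2-w_n$ edges of~$\cS$ if $n$ is even, and at least $R_n/4-w_n$ edges if $n$ is odd.
For Hamilton paths these bounds decrease by~$n/2$.
Since $w_n+n=o(2^n)$, the theorem follows from Lemma~\ref{lem:R}.
\end{proof}

The bound is effective already in small dimensions.
For $n=6$ there is one grid with $r=4$ and there are eight grids with $r=2$, so $R_6=48$ and $w_6=20$.
Every cycle factor of~$Q_6$ therefore omits at least 4 of the 44 edges of~$\cS$.

\subsection{Half of the edges can be kept}

For $n\geq 2$, Fink proved that every matching of~$Q_n$ extends to a cycle factor~\cite{Fin19}, and that every perfect matching of~$Q_n$ extends to a Hamilton cycle~\cite{Fin07}.
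An immediate consequence is that the constants in Theorem~\ref{thm:edges} cannot be raised above~$1/2$.

\begin{theorem}
\label{thm:half}
For $n\geq 2$ and every SCD~$\cS$ of~$Q_n$, there is a cycle factor that omits fewer than $2^{n-1}$ edges of~$\cS$.
If $n$ is odd, then there is even a Hamilton cycle with this property.
\end{theorem}

\begin{proof}
From each chain, select every second edge, starting with the lowest one.
This gives a matching that contains at least half of the $2^n-w_n$ edges of~$\cS$, and we extend it to a cycle factor.
If $n$ is odd, then every chain has an even number of vertices, so the matching is perfect and extends to a Hamilton cycle.
\end{proof}

\end{document}
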